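\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Efficiently Implementable Representations of Numbers in Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Models of arithmetic $\bmod\, k^{L}$ are studied in which the numbers are represented by an arbitrary orthonormal basis $U|x\rangle$. It is shown that the basic arithmetic operations of such a model are efficiently implementable if and only if the unitary map $U$ is. One circuit, the same for all $U$ and supplied with no number state, implements $U\otimes U^{\dagger}$ exactly with $O(L/\log L)$ calls to the multiplication operator alone. If only successor and addition are available, $O(L)$ calls suffice. Both counts are shown to be optimal up to constant factors. The second lower bound also shows that Shor's discrete logarithm algorithm uses an asymptotically optimal number of group operations in Shoup's generic group model, for every group order and every size of the label set.
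\end{abstract}

\section{INTRODUCTION}

A physical system represents numbers only to the extent that arithmetic can be carried out on its states. Benioff \cite{Ben1} developed this idea for $k$-ary strings of length $L$. He described a model of modular arithmetic on an abstract space ${\mathcal H}^{arith}$ and transferred it to a physical space ${\mathcal H}^{phy}$ by $L!k!$ unitary maps $W_{g,d}$ that respect the tensor products. He also noted that every unitary map $U$ gives a model, and that most of these models fail the requirement that successor, addition, and multiplication be efficiently implementable. Which maps satisfy the requirement was not determined. In later work \cite{Ben2} it was left open whether the requirement forces a product state representation.

Here these maps are determined, with efficiency measured by the size of quantum circuits. They are exactly the maps that are themselves efficiently implementable. One direction follows from the existence of good arithmetic circuits for product states, a subject which is now well developed \cite{Circuits}. The content lies in the other direction, where $U$ must be recovered from the arithmetic operations. The number of operations needed for this is also determined, up to a constant factor.

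The closest earlier algorithms concern numbers represented by classical labels, for which $U$ is a permutation and the labels of generators are supplied. Inverting $U$ with the help of addition is then the discrete logarithm problem. For modulus $N$ it is solved with $O(\log N)$ additions by Shor's algorithm \cite{Shor}, which can be made exact \cite{MZ}. For $N=k^{L}$ with $k$ fixed there is also an efficient classical method \cite{PH}. When multiplication is included one has the black box field and ring problems \cite{BL,Rings}. For bases of general quantum states, computation in a hidden basis has been studied with copies of the basis states supplied \cite{IM}, and implementation of a group representation has been related to extraction of information from its invariant subspaces \cite{BNZ}. In the present problem the number states are unknown and may be highly entangled. None of them is supplied, not even the state for $0$.

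The closest lower bound is due to Hhan, Yamakawa, and Yun \cite{HYY}. They showed that about $\frac14\log_{2}N$ group operations are needed for quantum discrete logarithms of prime order $N$. Hhan \cite{Hhan} obtained further bounds, including some for composite orders. These results hold in a model where the algorithm cannot act on the labels of the elements. The extension to Shoup's model \cite{Shoup}, where it can, was left open in \cite{HYY}. It was expected there to hold if the label set is much larger than the group. That case would not suffice here, since for a unitary $U$ every string is a label. The bound is proved below for label sets of any size.

The models and the main results are described in Section \ref{MOD}. The map $U$ is recovered from successor and addition in Section \ref{ADD}, and from multiplication in Section \ref{MUL}. The lower bounds are proved in Section \ref{LOW}. The efficiently implementable models are characterized in Section \ref{EFF}.

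\section{Models Based on Arbitrary Unitary Maps}\label{MOD}

Let $k\geq2$ be fixed, let $L\geq 2$, and put $N=k^{L}$ and $n=\lceil\log_{2}N\rceil$. Implied constants may depend on $k$. A register is a set of $L$ systems with $k$ levels each (qudits). Its product states are written $|x\rangle$ with $x\in{\mathbb Z}_{N}$. The spaces ${\mathcal H}^{arith}$ and ${\mathcal H}^{phy}$ are identified by one fixed $W_{g,d}$, so that a general map $U$ becomes a unitary operator on one register.

For any state put $|\psi\rangle_{U}=U|\psi\rangle$. The model given by $U$ has number states $|x\rangle_{U}$ and operators
\begin{align}
V_{j,U}\,|x\rangle_{U}&=|x+k^{j-1}\rangle_{U}\qquad(1\leq j\leq L),\nonumber\\
+_{U}\,|x\rangle_{U}|y\rangle_{U}&=|x\rangle_{U}|y+x\rangle_{U},\label{ops}\\
\times_{U}\,|x\rangle_{U}|y\rangle_{U}|z\rangle_{U}&=|x\rangle_{U}|y\rangle_{U}|z+xy\rangle_{U}.\nonumber
\end{align}
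The successor is $S_{U}=V_{1,U}$. Multiplication adds the product to a third register as in \cite{Ben2}; the auxiliary fourth register used there is omitted. A \emph{call} is one application of an operator in Eq.~\ref{ops} or of its inverse. A \emph{gate} is a unitary operator on at most two qudits.

A circuit $C$ \emph{implements} a unitary operator $X$ with error $\epsilon$ if there is a unit vector $|\eta\rangle$ of its ancillas such that
\begin{equation}
\big\|\,C|\psi\rangle|0\rangle-(X|\psi\rangle)|\eta\rangle\,\big\|\leq\epsilon
\label{impl}
\end{equation}
for all unit vectors $|\psi\rangle$. Errors add when implementations are composed with fresh ancillas. Also $X^{\dagger}$ can be implemented with error $2\epsilon$ at twice the cost. One runs $C$ on a spare input to produce $|\eta\rangle$, and then runs $C^{\dagger}$ on the actual input and $|\eta\rangle$.

The two main results are as follows.

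\begin{quote}
{\bf I.} \emph{There is a circuit, independent of $U$, that implements $U\otimes U^{\dagger}$ exactly with $O(L/\log L)$ calls to $\times_{U}$ and $O(L^{3})$ gates. There is another that does so with $O(L)$ calls to $+_{U}$, $O(1)$ calls to $S_{U}$, and $O(L^{3})$ gates. In both circuits all ancillas begin and end in the product state $|0\rangle$, and no controlled calls are needed.}

{\bf II.} \emph{Suppose a circuit independent of $U$ implements $U$ with error at most $1/4$ for every $U$. Then it makes $\Omega(L/\log L)$ calls, even if all the operators in Eq.~\ref{ops} are available. If only $S_{U}$ and $+_{U}$ are available, it makes $\Omega(L)$ calls. These bounds hold with controlled calls and with any number of gates and ancillas.}
\end{quote}

The product $U\otimes U^{\dagger}$ is the natural object in I because the calls do not depend on the overall phase of $U$. Treating either register as an ancilla gives an implementation of $U$ or of $U^{\dagger}$.

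Two kinds of register occur in the proofs. The content of a \emph{plain} register refers to the basis $|x\rangle$. Binary expansion, testing for units, and division by units of ${\mathbb Z}_{N}$ can be done reversibly on plain registers with $O(L^{3})$ gates. The content of an \emph{encoded} register refers to the basis $|x\rangle_{U}$. Calls permute the number states without phases, so an identity checked for all contents is an operator identity.

Since $|0\rangle_{U}$ is not available, every arithmetic subroutine will be arranged to work for arbitrary contents of its encoded work registers, and to restore them. It then acts as the identity on these registers, which may therefore be started in the physical state $|0\rangle$.

\section{Recovery of the Map from Successor and Addition}\label{ADD}

Both circuits in I are built from the operators
\begin{align}
T_{1}\,|c\rangle|y\rangle_{U}&=|c\rangle|y+c\rangle_{U},\nonumber\\
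T_{2}\,|c\rangle|x\rangle_{U}|y\rangle_{U}&=|c\rangle|x\rangle_{U}|y+cx\rangle_{U},\label{Tdef}
\end{align}
where $c$ is held in a plain register. It is shown first that \emph{$O(1)$ uses of $T_{1}$, $T_{2}$ and their inverses, with $O(L^{3})$ gates, give $U\otimes U^{\dagger}$ exactly.} The argument adapts the eigenvalue approach to discrete logarithms \cite{Kitaev}, including the exact preparation and reuse of a Fourier state \cite{MZ,vanDam}. Three standard facts are needed.

(a) Let $\omega=e^{2\pi i/N}$ and $|\hat p\rangle=N^{-1/2}\sum_{x}\omega^{-px}|x\rangle$. Adding $c$ to an encoded register in the state $|\hat p\rangle_{U}$ multiplies that state by $\omega^{cp}$. Suppose an operator multiplies $|c\rangle|\phi\rangle$ by $\omega^{c\theta}$ for all $c$, with $\theta\in{\mathbb Z}_{N}$. Conjugating it by the Fourier transform on the first register gives
\begin{equation}
|b\rangle|\phi\rangle\mapsto|b+\theta\rangle|\phi\rangle.\label{read}
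\end{equation}
This will be called \emph{reading} $\theta$. The Fourier transform $\bmod\,k^{L}$ has an exact circuit of $O(L^{2})$ gates.

(b) The state $|\Phi\rangle=N^{-1/2}\sum_{x}|x\rangle|x\rangle$ is prepared with $O(L)$ gates. For every orthonormal basis $|\phi_{x}\rangle$ it equals $N^{-1/2}\sum_{x}|\phi_{x}\rangle|\overline{\phi_{x}}\rangle$, where the bar denotes complex conjugation in the product basis.

(c) Suppose a unitary circuit prepares a state that passes a given test with a known probability $\gamma'>0$. Then the normalized component that passes can be prepared exactly, and unitarily, with $O(1/\sqrt{\gamma'})$ uses of the circuit, its inverse, the test, and a reflection about the initial state. This is exact amplitude amplification \cite{BHMT}.

Let $\gamma=\varphi(N)/N=\varphi(k)/k$ be the fraction of units in ${\mathbb Z}_{N}$. It does not depend on $L$. Prepare $|\Phi\rangle$, expand its first register in the basis $|\hat p\rangle_{U}$, and use $T_{1}$ to read $p$. The value read is a unit with probability $\gamma$. By (c), $O(1)$ uses of $T_{1}$ and its inverse prepare
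\begin{equation}
\varphi(N)^{-1/2}\sum_{p\ {\rm unit}}|p\rangle\,|\hat p\rangle_{U}\,|\chi_{p}\rangle,
\label{cat}
\end{equation}
where $|\chi_{p}\rangle$ is the conjugate of $|\hat p\rangle_{U}$.

Now take two further registers in the state $|b\rangle|x\rangle_{U}$. Compute $c=b/p$ in a plain register, use $T_{2}$ to add $cx$ to the register holding $|\hat p\rangle_{U}$, and erase $c$. Each term of Eq.~\ref{cat} acquires the same phase $\omega^{cxp}=\omega^{bx}$. The preparation of Eq.~\ref{cat} can therefore be undone. By (a) one obtains the operator
\[
D\,|b\rangle|x\rangle_{U}=|b+x\rangle|x\rangle_{U}.
\]
Apply in turn $T_{1}$, $D^{-1}$, $T_{1}$, and negation of the plain register. The plain and encoded contents change as
\begin{equation}
(b,x)\mapsto(b,x+b)\mapsto(-x,x+b)\mapsto(-x,b)\mapsto(x,b).
\end{equation}
After a physical swap of the two registers the total effect is $|b\rangle\otimes U|x\rangle\mapsto U|b\rangle\otimes|x\rangle$. This is $U\otimes U^{\dagger}$.

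It remains to build $T_{1}$ and $T_{2}$ from $S_{U}$ and $+_{U}$. Take encoded work registers $r_{0},\dots,r_{n-1}$ and $r_{*}$. Let $\Lambda$ add $r_{l-1}$ twice to $r_{l}$, for $l=1,\dots,n-1$ in this order. It is a linear map of the contents and sends $(1,0,\dots,0)$ to $(1,2,\dots,2^{n-1})$. Let $G$ consist of $\Lambda^{-1}$, addition of a number $z$ to $r_{0}$, and $\Lambda$. Then $G$ adds $2^{l}z$ to each $r_{l}$.

Write $c=\sum_{l}c_{l}2^{l}$ in binary. For each $l$ let $A_{c}$ add $r_{l}$ to $y$ if $c_{l}=1$, and add $r_{*}$ to $y$ if $c_{l}=0$. The choice is made by controlled swaps before and after an ordinary call. The sequence $A_{c}^{-1},G,A_{c},G^{-1}$ adds $cz$ to $y$ and restores all work registers. Taking $z=1$, by a call to $S_{U}$, gives $T_{1}$. Taking $z=x$, by a call to $+_{U}$, gives $T_{2}$. Each uses $O(n)$ additions and at most two calls to $S_{U}$. This gives the second circuit in I.

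\section{Recovery of the Map from Multiplication}\label{MUL}

With only $\times_{U}$ available there are two new difficulties. No register is known to contain $1$, so addition is not directly available. Also the $n$ doublings used above are too many. Both difficulties are met by first adding $c\mu$ in place of $c$, where $\mu$ is a monomial in the contents $u,v$ of two encoded registers that are never changed. The value of $\mu$ is found afterwards.

Let $f=(f_{i})$ be a vector of polynomials in $u,v$. It is said to have \emph{cost} $s$ if at most $s$ calls to $\times_{U}$ add each $f_{i}$ to its own target register and restore all other registers, for all initial contents. Thus $uv$ has cost $1$. Two rules will be used, of the kind introduced for register programs in \cite{BC,BCKLS}.

\emph{Linear rule.} Let $f$ have cost $s$. Suppose $s'$ calls act on the targets as a linear map $\Lambda$, with entries depending only on $u,v$, and restore all other registers. Then $\Lambda f$ has cost $s+2s'$. To see this one applies $\Lambda^{-1}$, adds $f$, and applies $\Lambda$.

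\emph{Product rule.} Let $f,f'$ have costs $s,s'$. Let each component of $B(f,f')$ be a sum of products $f_{i}f'_{j}$, with $b$ products in all. Then $B(f,f')$ has cost $2s+2s'+4b$. To see this one takes two disjoint lists of work registers, with contents $\tau,\tau'$, and moves them through the values $(\tau,\tau')$, $(\tau+f,\tau')$, $(\tau+f,\tau'+f')$, $(\tau,\tau'+f')$, and back. At these four stages $B$ of the current contents is alternately added to and subtracted from the targets. The net change is
\begin{equation}
B(\tau,\tau')-B(\tau+f,\tau')+B(\tau+f,\tau'+f')-B(\tau,\tau'+f')=B(f,f').
\end{equation}
New work registers are taken at each use of a rule, so the three registers in any call are distinct.

Put
\begin{equation}
m=\lceil\tfrac12\log_{3}n\rceil,\qquad a=\lceil n/m\rceil,\qquad \nu=u^{a+2}v^{2}.
\end{equation}
The binary digits of $c$ will be arranged in $m$ rows of length $a$, as in the comb method for exponentiation \cite{LL}. This requires the powers $2^{l}$ for $l<a$ and $2^{ai}$ for $i<m$. Within each list all powers must carry the same monomial factor.

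For the first list let $\kappa$ be $1$ or $2$. For $l=1,\dots,a$ in order, add $u\,r_{l-1}$ to $r_{l}$ a total of $\kappa$ times. This linear map sends $(uv,0,\dots,0)$ to $(\kappa^{l}u^{l+1}v)_{0\leq l\leq a}$, so the latter vector has cost $O(a)$. Define
\begin{equation}
w_{l}=(2^{l}u^{l+1}v)(u^{a-l+1}v)=2^{l}\nu.
\end{equation}
By the product rule the vector $(w_{l})_{0\leq l<a}$ has cost $O(a)$. So does each of the single polynomials $w_{0}=\nu$ and $w_{a}=2^{a}\nu$.

The second list must be obtained with a number of uses of $w_{0}$ and $w_{a}$ that does not grow with $m$. That powers can be formed in this way is known from catalytic computation \cite{BCKLS}. The following version also equalizes the monomial factors. Take $3^{m}$ target registers and regard their contents as a vector in $({\mathbb Z}_{N}^{3})^{\otimes m}$. Let $e_{0},e_{1},e_{2}$ be the basis of ${\mathbb Z}_{N}^{3}$. For $i=1,2$ let $E_{i}$ send $e_{0}$ to $e_{i}$ and annihilate $e_{1},e_{2}$, and put
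\begin{equation}
P_{i}(\tau)=(1+\tau E_{i})^{\otimes m}.
\end{equation}
If $\tau$ is the content of a work register, each tensor factor is applied with $3^{m-1}$ calls. Since $E_{i}^{2}=0$,
\begin{equation}
P_{i}(\tau+t)P_{i}(\tau)^{-1}=P_{i}(t).
\end{equation}
Let $t$ have cost $s$. Apply $P_{i}^{-1}$, add $t$ to the work register, apply $P_{i}$, and subtract $t$ again. This applies $P_{i}(t)$ with $2s+2m3^{m-1}$ calls, whatever $\tau$ is. The linear rule now shows that
\begin{equation}
P_{2}(2^{a}\nu)P_{1}(\nu)\,\big(uv\,e_{0}^{\otimes m}\big)
=uv\,(e_{0}+\nu e_{1}+2^{a}\nu e_{2})^{\otimes m}
\label{pow}
\end{equation}
has cost $O(a+m3^{m})$. Its component along $e_{2}^{\otimes i}\otimes e_{1}^{\otimes(m-i)}$ is $2^{ai}uv\,\nu^{m}$.

Apply the product rule to Eq.~\ref{pow} and the polynomial $uv$, with at most $m2^{m}$ products. It follows that the table
\begin{equation}
h_{\sigma}=u^{2}v^{2}\nu^{m}\sum_{i=0}^{m-1}\sigma_{i}2^{ai},\qquad\sigma\in\{0,1\}^{m},
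\end{equation}
also has cost $O(a+m3^{m})$. Pad the binary expansion of $c$ to length $am$ and let $\sigma(l)=(c_{l+ai})_{0\leq i<m}$. Then
\begin{equation}
\sum_{l=0}^{a-1}w_{l}\,h_{\sigma(l)}=c\mu,\qquad\mu=u^{2}v^{2}\nu^{m+1}.
\label{cmu}
\end{equation}
One more use of the product rule, with $a$ products, shows that $c\mu$ has cost $O(a+m3^{m})$. Since $3^{m}\leq3\sqrt n$, this is $O(n/\log n)$.

The number $c$ enters only through the choice of one of $2^{m}$ work registers in each product of Eq.~\ref{cmu}. This choice is made by swaps controlled by a plain register holding $c$, with $O(a2^{m}L)=O(L^{3})$ gates in all. The calls themselves do not depend on $c$. By the product rule $c\mu^{2}=(c\mu)\mu$ can be added in the same way, at the same order of cost.

To find $\mu$, prepare three copies of $|\Phi\rangle$ and expand their first registers in the basis $|u\rangle_{U}|v\rangle_{U}|\hat p\rangle_{U}$. Adding $c\mu$ or $c\mu^{2}$ to the third of these gives the phase $\omega^{cp\mu}$ or $\omega^{cp\mu^{2}}$. By Eq.~\ref{read}, $p\mu$ and $p\mu^{2}$ can be read into plain registers. The value $p\mu$ is a unit exactly when $p,u,v$ are all units, which has probability $\gamma^{3}$. By (c) this component can be prepared exactly with $O(1)$ repetitions. In each of its terms $\mu^{-1}$ is the quotient of the two plain values.

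To apply $T_{1}$ to $|c\rangle|y\rangle_{U}$, compute $c'=c\mu^{-1}$, add $c'\mu=c$ to $y$ by Eq.~\ref{cmu}, and erase $c'$. Every term of the prepared state is unchanged, and the action on $|c\rangle|y\rangle_{U}$ is the same for all terms. The preparation can therefore be undone.

To apply $T_{2}$, take an encoded work register with content $\tau$. Subtract $\tau x$ from $y$, add $c$ to the work register by $T_{1}$, add $(\tau+c)x$ to $y$, and restore the work register by $T_{1}^{-1}$. Thus $T_{1}$ and $T_{2}$ each take $O(L/\log L)$ calls and $O(L^{3})$ gates. With the first part of Section \ref{ADD} this completes the proof of I.

\section{Lower Bounds on the Number of Operations}\label{LOW}

For II it is enough to consider maps that permute the product basis. A somewhat more general setting is used so as to include Shoup's model. Let $N\geq2$ be any integer, and let $\xi$ be a uniformly random injection of ${\mathbb Z}_{N}$ into a finite set of at least $N$ labels. An algorithm receives $\xi(1)$ and $\xi(c)$, with $c$ uniform and independent of $\xi$, and must output $c$. It alternates $q$ queries with arbitrary fixed unitary operators and then measures. Intermediate measurements can be postponed to the end.

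A query may be any unitary operator of the form
\begin{equation}
Q_{\xi}=\sum_{R\in{\mathcal R}}\ \sum_{{\bf x}\in R}K_{R}(\xi({\bf x})).
\label{query}
\end{equation}
Here ${\mathcal R}$ is a set of nonempty relations on ${\mathbb Z}_{N}$, $\xi$ acts on each entry of ${\bf x}$, and $K_{R}$ is a fixed operator valued function of labels. Operators of this form include all fixed operators. They are closed under sums, adjoints, and tensor products with fixed operators. Inverse calls, controlled calls, and a choice of call in superposition are therefore included.

If $U|x\rangle=|\xi(x)\rangle$, then
\[
+_{U}=\sum_{x+y=z}|\xi(x),\xi(z)\rangle\langle\xi(x),\xi(y)|,
\]
which uses only the relation $R_{+}=\{(x,y,z):x+y=z\}$. The same holds for the oracle of Shoup's model, which writes the label of a sum or difference into an answer register and acts in a fixed way on invalid labels. Each $V_{j,U}$ uses one relation with two entries, and $\times_{U}$ uses one with four.

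The success probability satisfies the following bounds. \emph{If every relation has at most four entries, then}
\begin{equation}
\Pr[\mbox{success}]\leq|{\mathcal R}|^{2q}(8q+2)^{8q+2}/N.
\label{lb1}
\end{equation}
\emph{If $R_{+}$ is the only relation, then}
\begin{equation}
\Pr[\mbox{success}]\leq4\cdot16^{q}/N.
\label{lb2}
\end{equation}

To prove these let $P(c'|c)$ be the probability of output $c'$ given $c$, averaged over $\xi$. The $N\times N$ matrix $P$ is stochastic, so its eigenvalues have modulus at most $1$. The number of nonzero eigenvalues is at most its rank. Hence
\begin{equation}
\Pr[\mbox{success}]=\frac{{\rm tr}\,P}{N}\leq\frac{{\rm rank}\,P}{N}.
\label{rank}
\end{equation}

Insert Eq.~\ref{query} for each query, both in the final state and in its adjoint. For ${\bf R}=(R_{1},\dots,R_{2q})\in{\mathcal R}^{2q}$ let $Y_{\bf R}(c)=\{(1,c)\}\times R_{1}\times\cdots\times R_{2q}$. Its elements are regarded as strings of at most $8q+2$ numbers. One obtains
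\begin{equation}
P(c'|c)=\sum_{\bf R}\ \sum_{{\bf y}\in Y_{\bf R}(c)}{\mathbb E}_{\xi}\,F_{c',{\bf R}}(\xi({\bf y})),
\end{equation}
where the functions $F_{c',{\bf R}}$ depend on neither $c$ nor $\xi$.

The distribution of $\xi({\bf y})$ depends only on which entries of ${\bf y}$ are equal. For a partition $\pi$ of the positions let $\delta_{\pi}({\bf y})$ be $1$ if ${\bf y}$ is constant on each block, and $0$ otherwise. The $\delta_{\pi}$ are related to the indicators of the exact equality patterns by a matrix that is triangular in the refinement order, with unit diagonal. So they span all functions of the equality pattern. It follows that every row $c\mapsto P(c'|c)$ is a linear combination of the functions
\begin{equation}
Z_{{\bf R},\pi}(c)=\sum_{{\bf y}\in Y_{\bf R}(c)}\delta_{\pi}({\bf y}).
\label{Z}
\end{equation}
There are at most $|{\mathcal R}|^{2q}(8q+2)^{8q+2}$ of these. With Eq.~\ref{rank} this proves Eq.~\ref{lb1}.

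For Eq.~\ref{lb2} the number of partitions is too large, and the linear structure of $R_{+}$ must be used. Put $\Gamma=4^{q}$. Let ${\mathcal E}$ be the set of $c$ that satisfy
\begin{equation}
\alpha+\beta c\equiv0\pmod N
\label{small}
\end{equation}
for some integers with $|\alpha|\leq\Gamma$ and $1\leq\beta\leq\Gamma$. For fixed $\beta$ let $d=\gcd(\beta,N)$. At most $2\Gamma/d+1$ values of $\alpha$ admit a solution, and each admits $d$ solutions. Since $d\leq\Gamma$, it follows that $|{\mathcal E}|\leq3\Gamma^{2}$.

It will be shown that \emph{each function $Z$ in Eq.~\ref{Z} either vanishes outside ${\mathcal E}$ or has a period between $1$ and $\Gamma$.} If $\pi$ joins the first two positions, then $Z$ vanishes except at $c=1$, which lies in ${\mathcal E}$. Otherwise one block has the value $1$, another has the value $c$, and the values of the other blocks form a vector ${\bf w}$ of unknowns. Then $Z(c)$ counts the solutions of the $2q$ congruences
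\begin{equation}
M{\bf w}+{\bf b}+c\,{\bf e}\equiv0\pmod N,
\label{lin}
\end{equation}
one for each copy of $R_{+}$. The columns of the integer matrix $(M\,|\,{\bf b}\,|\,{\bf e})$ are indexed by the blocks. Each row has the form ${\bf u}_{i}+({\bf u}_{j}-{\bf u}_{l})$, where the ${\bf u}$'s are coordinate vectors and the indices may coincide.

Every minor of this matrix has absolute value at most $\Gamma$. To see this, expand it by linearity in each row into at most $2^{2q}$ determinants. In each of these a row has at most one entry $1$, at most one entry $-1$, and no other nonzero entry. Such a determinant is $0$ or $\pm1$. Indeed, if some row has at most one nonzero entry, one expands along that row and uses induction. Otherwise every row sums to zero and the determinant vanishes.

Let $\rho$ be the rank of $M$ over the rationals. Choose a nonsingular $\rho\times\rho$ submatrix with determinant $\Delta$, where $\Delta=1$ if $\rho=0$. There are two cases.

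Suppose ${\bf e}$ lies in the rational span of the columns of $M$. By Cramer's rule $\Delta{\bf e}=M{\bf z}$ for an integer vector ${\bf z}$. The map ${\bf w}\mapsto{\bf w}-{\bf z}$ is a bijection from the solutions of Eq.~\ref{lin} for $c$ to those for $c+\Delta$. Thus $Z$ has the period $|\Delta|\leq\Gamma$.

Suppose ${\bf e}$ does not lie in this span. The chosen submatrix can then be bordered by one more row, and by the column ${\bf e}$, to give a nonsingular matrix. Let $\lambda({\bf f})$ be its determinant when ${\bf e}$ is replaced by ${\bf f}$. This is an integer linear form that vanishes on all columns of $M$. Applying it to Eq.~\ref{lin} gives $\lambda({\bf b})+c\lambda({\bf e})\equiv0\pmod N$. Both coefficients are minors up to sign, and $\lambda({\bf e})\neq0$. After a change of sign if necessary, this is Eq.~\ref{small}. Thus $Z$ vanishes outside ${\mathcal E}$.

The functions on ${\mathbb Z}_{N}$ with period $t$ form a space of dimension at most $t$. Therefore
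\begin{equation}
{\rm rank}\,P\leq3\Gamma^{2}+\sum_{t=1}^{\Gamma}t\leq4\Gamma^{2}=4\cdot16^{q},
\end{equation}
which proves Eq.~\ref{lb2}. In particular, a constant success probability for the discrete logarithm in Shoup's model requires $q\geq\frac14\log_{2}N-O(1)$.

To obtain II, suppose $q$ calls implement $U$ with error $1/4$. By the remark after Eq.~\ref{impl}, $2q$ calls implement $U^{\dagger}$ with error $1/2$. Take $U|x\rangle=|\xi(x)\rangle$ with $\xi$ a random permutation. Applying this implementation to $|\xi(c)\rangle$ and measuring gives $c$ with probability at least $3/4$. Eq.~\ref{lb1}, with $|{\mathcal R}|=L+2$ and $N=k^{L}$, then gives $q=\Omega(L/\log L)$. If only $S_{U}$ and $+_{U}$ are used, each call to $S_{U}$ can be replaced by an addition from the register holding $\xi(1)$. Eq.~\ref{lb2} then gives $q=\Omega(L)$.

\section{Efficiently Implementable Models}\label{EFF}

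Let ${\mathcal C}_{\epsilon}(X)$ be the least number of gates in a circuit without calls that implements $X$ with error $\epsilon$. A family of operators, indexed by $L$, is called \emph{efficiently implementable} if ${\mathcal C}_{\epsilon}$ is bounded by a polynomial in $L$ and $1/\epsilon$.

This is a precise version of the Hamiltonian condition of \cite{Ben1}, with ancillas allowed as in \cite{Ben2}. Evolution for a polynomial time, under a sum of polynomially many few-body terms of polynomial norm, has circuits of this size \cite{Lloyd}. Conversely a circuit of polynomial size can be run by a time independent Hamiltonian of this kind, with a clock among the ancillas \cite{Clock}.

Replace each call in the first circuit of I by an implementation. This gives
\begin{equation}
{\mathcal C}_{2q\epsilon}(U)\leq2q\,{\mathcal C}_{\epsilon}(\times_{U})+O(L^{3}),
\qquad q=O(L/\log L).
\label{cost1}
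\end{equation}
The second circuit gives the same bound with $q=O(L)$ and with the larger of ${\mathcal C}_{\epsilon}(S_{U})$ and ${\mathcal C}_{\epsilon}(+_{U})$ on the right. In the other direction let $X_{U}$ be any operator in Eq.~\ref{ops}. It is obtained by applying $U^{\dagger}$ to at most three registers, doing ordinary arithmetic, and applying $U$ to the same registers. Hence
\begin{equation}
{\mathcal C}_{9\epsilon}(X_{U})\leq9\,{\mathcal C}_{\epsilon}(U)+O(L^{2}).
\label{cost2}
\end{equation}
These bounds give the characterization announced in the introduction.

\begin{quote}
{\bf III.} \emph{For a family of unitary maps $U$, efficient implementability of any one of the following implies that of the others: (i) all the operators $V_{j,U}$, $+_{U}$, and $\times_{U}$; (ii) the operator $\times_{U}$; (iii) the two operators $S_{U}$ and $+_{U}$; (iv) the map $U$.}
\end{quote}

A subset of the operators in Eq.~\ref{ops} that contains neither (ii) nor (iii) does not even determine $U$ up to a phase. If it consists of successors only, then $U$ and $US$ give the same operators, where $S|x\rangle=|x+1\rangle$. Otherwise it consists of $+_{U}$ and some $V_{j,U}$ with $j\geq2$. These are unchanged when $|x\rangle_{U}$ is replaced by $|(1+k^{L-1})x\rangle_{U}$, because multiplication by this unit is additive and fixes every multiple of $k$. Thus every subset that determines $U$ also allows it to be recovered efficiently.

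The successors can in fact all be efficient while addition is not. For $f:{\mathbb Z}_{N}\rightarrow\{0,1\}$ with $f(0)=0$ let
\[
U_{f}=\sum_{p}(-1)^{f(p)}|\hat p\rangle\langle\hat p|.
\]
This map commutes with all shifts, so its successor operators are the ordinary ones. If $f(p)\neq f'(p)$, then $U_{f}$ and $U_{f'}$ send $(|\hat0\rangle+|\hat p\rangle)/\sqrt2$ to orthogonal states. No circuit therefore implements both with error $1/2$.

The usual counting argument \cite{Knill} now applies. Rounding each gate of a circuit of size at most $t$ to a net of mesh $1/(4t)$ adds an error of at most $1/4$. It leaves $2^{O(t\log(t+L))}$ possible circuits. As there are $2^{N-1}$ functions $f$, one of them has ${\mathcal C}_{1/4}(U_{f})=\Omega(N/L)$. By III, neither addition nor multiplication is efficiently implementable for such a family.

\section{Discussion}

The question of \cite{Ben2}, whether efficient implementability implies a product state representation, can now be answered for the notion of efficiency used here. Taken literally the implication fails, as was expected there. The entangled basis used as an example in that paper is produced by one Hadamard gate and $2L-2$ controlled not gates, so Eq.~\ref{cost2} applies. Result III shows that this is the only way in which it can fail. Every efficient model is a product state model after an efficient change of basis.

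It also follows that efficient preparation of the number states, which is a separate concern in \cite{Ben1,Ben2}, need not be required separately. A device that multiplies can be used to prepare any number state and to measure or change any one digit, without knowledge of the basis in which it works.

The restriction to $N=k^{L}$ is not essential for the numbers of calls. The counts in Sections \ref{ADD} and \ref{MUL} depend only on $n$ and on a lower bound for $\gamma$, and Eqs.~\ref{lb1} and \ref{lb2} hold for all $N$. For a prime modulus the optimal counts are therefore $\Theta(\log N/\log\log N)$ with multiplication, and $\Theta(\log N)$ with successor and addition.

Some limitations should be noted. Noise enters only through the error in Eq.~\ref{impl}, and thermodynamic costs are not modelled. The lower bounds concern procedures that use the operations as black boxes, and they count all calls. They do not bound the parallel depth, as is done in the more restricted model of \cite{HYY}. Finally, when addition and all $L$ successors are available but multiplication is not, the results above place the optimal count only between the orders $L/\log L$ and $L$.

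\begin{thebibliography}{99}

\bibitem{Ben1} P. Benioff, The representation of numbers by states in quantum mechanics, arXiv:quant-ph/0009124.

\bibitem{Ben2} P. Benioff, Efficient implementation and the product state representation of numbers, arXiv:quant-ph/0104061.

\bibitem{Circuits} V. Vandaele, Asymptotically optimal quantum circuits for comparators and incrementers, arXiv:2603.12917; J. Nie, J. Tang, X. Sun, and W. Zi, Ancilla-free optimal quantum adder, arXiv:2610.34446; G. D. Kahanamoku-Meyer and N. Y. Yao, Fast quantum integer multiplication with zero ancillas, arXiv:2403.18006.

\bibitem{Shor} P. W. Shor, SIAM J. Comput. {\bf 26}, 1484 (1997).

\bibitem{MZ} M. Mosca and C. Zalka, Exact quantum Fourier transforms and discrete logarithm algorithms, Int. J. Quantum Inf. {\bf 2}, 91 (2004).

\bibitem{PH} S. Pohlig and M. Hellman, IEEE Trans. Inf. Theory {\bf 24}, 106 (1978).

\bibitem{BL} D. Boneh and R. J. Lipton, Algorithms for black-box fields and their application to cryptography, CRYPTO 1996.

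\bibitem{Rings} V. Arvind, B. Das, and P. Mukhopadhyay, The complexity of black-box ring problems, COCOON 2006; P. Wocjan, S. P. Jordan, H. Ahmadi, and J. P. Brennan, Efficient quantum processing of ideals in finite rings, arXiv:0908.0022.

\bibitem{IM} L. M. Ioannou and M. Mosca, Universal quantum computation in a hidden basis, arXiv:0810.2780.

\bibitem{BNZ} J. Bostanci, B. Nehoran, and M. Zhandry, A general quantum duality for representations of groups with applications to quantum money, lightning, and fire, STOC 2025.

\bibitem{HYY} M. Hhan, T. Yamakawa, and A. Yun, Quantum complexity for discrete logarithms and related problems, arXiv:2307.03065.

\bibitem{Hhan} M. Hhan, A new approach to generic lower bounds: classical/quantum MDL, quantum factoring, and more, arXiv:2402.11269.

\bibitem{Shoup} V. Shoup, Lower bounds for discrete logarithms and related problems, EUROCRYPT 1997.

\bibitem{Kitaev} A. Yu. Kitaev, Quantum measurements and the Abelian stabilizer problem, arXiv:quant-ph/9511026.

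\bibitem{vanDam} W. van Dam, Quantum computing discrete logarithms with the help of a preprocessed state, arXiv:quant-ph/0311134.

\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp, Quantum amplitude amplification and estimation, Contemp. Math. {\bf 305}, 53 (2002).

\bibitem{BC} M. Ben-Or and R. Cleve, Computing algebraic formulas using a constant number of registers, SIAM J. Comput. {\bf 21}, 54 (1992).

\bibitem{BCKLS} H. Buhrman, R. Cleve, M. Kouck\'y, B. Loff, and F. Speelman, Computing with a full memory: catalytic space, STOC 2014.

\bibitem{LL} C. H. Lim and P. J. Lee, More flexible exponentiation with precomputation, CRYPTO 1994.

\bibitem{Lloyd} S. Lloyd, Universal quantum simulators, Science {\bf 273}, 1073 (1996).

\bibitem{Clock} R. P. Feynman, Found. Phys. {\bf 16}, 507 (1986); A. Peres, Phys. Rev. A {\bf 32}, 3266 (1985).

\bibitem{Knill} E. Knill, Approximation by quantum circuits, arXiv:quant-ph/9508006.

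\end{thebibliography}
\end{document}
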